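\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\lv}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}{Assumption}[section]

\begin{document}
\title{\textbf{Analytic continuation of the resolvent\\ on monopole moduli spaces}}
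\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Hodge Laplacian on the moduli space of centred $SU(2)$ monopoles of arbitrary charge. We prove that its resolvent continues meromorphically through the continuous spectrum, away from cuts issuing from countably many thresholds. In addition, there is no singular continuous spectrum in any form degree, and the non-threshold bound states decay exponentially. The proof rests on a dilation of the moduli space, obtained by varying the length of the interval in Nahm's equations, under which the metric is holomorphic with bounds uniform on the whole space. The results hold for Nahm's equations with any compact connected structure group.
\end{abstract}

\section{Introduction}

Slowly moving magnetic monopoles are described by the geodesics of their moduli space \cite{Ma,AH}. The corresponding quantum Hamiltonian is the Laplacian on functions \cite{GM} or, in the maximally supersymmetric theory, on differential forms \cite{Se,VS}. Its eigenvalues represent bound states of monopoles and dyons. Unstable bound states should be represented by resonances, that is, by poles of the resolvent continued through the continuous spectrum. For Schr\"odinger operators with dilation analytic pair potentials, such a continuation is provided by the Balslev--Combes theorem \cite{BC}. In this paper we prove the analogous theorem for any number of monopoles.

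The model is the following. The moduli space $M_k$ of framed $SU(2)$ monopoles of charge $k$ on $\R^3$ is a complete hyperk\"ahler manifold of dimension $4k$. Removing the centre of mass gives an isometric splitting $M_k=\R^3\times N_k$. Thus $N_1$ is a circle, and the quotient of $N_2$ by its circle of phases is the Atiyah--Hitchin manifold. We study the operator
\begin{equation}
 \Delta_k:=dd^*+d^*d\qquad\text{on}\qquad L^2(N_k,\Lambda T^*N_k\otimes\C).
\end{equation}
A monopole which goes to infinity in $N_k$ breaks up into clusters of smaller charges \cite[Prop.~3.8]{AH}. Accordingly, the set of \emph{thresholds} is
\[
 \cT:=\big\{\lambda_1+\dots+\lambda_p:\ p\ge2,\ k_1+\dots+k_p=k,\ \lambda_j\in\sigma_{\rm p}(\Delta_{k_j})\big\}.
\]

For $k=2$ the metric is explicit and the variables can be separated. Bound states and scattering were analysed in this way by Gibbons and Manton \cite{GM} and by Schroers \cite{Sc}. Boulton, Schroers and Smedley-Williams \cite{BSS} proved that there are infinitely many bound states, so embedded eigenvalues do occur.

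For $k\ge3$ there is no such reduction. The asymptotics of the metric in various regions were obtained by Bielawski \cite{B1,B3,B4} and by Kottke and Singer \cite{KS}, and a description covering all regions was announced in \cite{FKS}. The analysis of $\Delta_k$ has concentrated on its kernel, which is the subject of Sen's conjecture \cite{Se,Hi,FKS,KR}.

Our result concerns all energies. We state it here for monopoles and refer to Theorem~\ref{Thm.G} for general structure groups. We write $r$ for the distance from a fixed point.

\begin{Theorem}\label{Thm}
Let $k\ge2$.
\begin{itemize}
\item[\rm(i)] For every sufficiently small $\vartheta>0$ there is a countable set $\cT_\vartheta\subset\{\im z\le0\}$, with $\cT_\vartheta\cap\R=\cT$, such that
\[
 \cC:=\cT_\vartheta+e^{-2i\vartheta}[0,\infty)
\]
is closed, has connected complement, and has the following property. For every $\chi\in C_c^\infty(N_k)$, the operator $\chi(\Delta_k-z)^{-1}\chi$ extends from $\im z>0$ to a meromorphic function on $\C\setminus\cC$ with polar parts of finite rank.
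\item[\rm(ii)] $\Delta_k$ has no singular continuous spectrum.
\item[\rm(iii)] $\cT$ is closed and countable. The eigenvalues outside $\cT$ have finite multiplicity and no accumulation point in $\R\setminus\cT$.
\item[\rm(iv)] If $u$ is an eigenform with eigenvalue outside $\cT$, then $e^{cr}u\in L^2$ for some $c>0$.
\end{itemize}
\end{Theorem}

The principal assertion is (i). We prove it by the complex scaling method of Aguilar, Balslev and Combes \cite{AC,BC}, using also distortions in the manner of Hunziker \cite{Hu}. The proof of (iv) follows Combes and Thomas \cite{CT}. Complex scaling has been applied to asymptotically Euclidean manifolds \cite{WZ}, to symmetric spaces \cite{MV}, and to manifolds with corners of codimension two \cite{Ca}. In those works the analyticity at infinity is either assumed or visible from a formula for the metric. For monopoles it does not follow from the results quoted above, because an asymptotic expansion says nothing about the holomorphy of its remainder. We know of no earlier continuation result for $k\ge3$.

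The new ingredient is a flow $\Phi_\theta$ on $N_k$ for which $\Phi_\theta^*g$ is holomorphic in $\theta$, uniformly on the whole manifold. At infinity it dilates the relative positions of the clusters and acts on each cluster by the flow of the corresponding charge. No expansion of the metric is needed.

Section~\ref{Sec.abs} develops complex scaling for a family of manifolds, each of which looks at infinity like a Euclidean space times a smaller member of the family. Its conclusion is Theorem~\ref{Thm.abs}. In Section~\ref{Sec.Nahm} we verify the hypotheses for moduli spaces of Nahm's equations. The dilation is constructed in Section~\ref{Sec.dil}, and its limits at infinity are identified in Section~\ref{Sec.cl}.

Throughout, $c$ and $C$ are positive constants which may change from line to line, and $\|\cdot\|$ is an $L^2$ norm or an operator norm.

\section{Complex scaling on manifolds of many-body type}\label{Sec.abs}

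\subsection{Preliminaries}

Let $\{N_a\}$ be a family of connected, oriented, complete Riemannian manifolds with non-negative Ricci curvature, indexed by a finite partially ordered set. Each of them carries a smooth complete vector field $X$ with flow $\Phi_\theta$. We put $g_\theta:=\Phi_\theta^*g$.

\begin{Assumption}\label{A1}
There is $\theta_1>0$ such that, on every $N_a$,
\begin{enumerate}
\item $|X|\le C(1+r)$,
\item at each point, $g_\theta$ extends holomorphically to $|\theta|<\theta_1$, and $|g_\theta-g|\le C|\theta|$.
\end{enumerate}
\end{Assumption}

A \emph{model} for $N_a$ is a manifold $N'=E\times N_b$ of the same dimension as $N_a$, where $b<a$ and $E$ is a non-zero Euclidean space. It is equipped with $g'_\theta:=e^{2\theta}g_E\oplus g_\theta$. There are finitely many models.

\begin{Assumption}\label{A2}
Let $m_n\in N_a$ leave every compact set. Then, along a subsequence, there is a model $N'$ with the following property. For each $\varrho>0$ and all large $n$ there is an embedding $\Psi_n$ of an open subset of $N'$ into $N_a$, whose image contains the ball $B(m_n,\varrho)$, such that $\sup|\Psi_n^*g_\theta-g'_\theta|\to0$ for every $|\theta|<\theta_1$.
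\end{Assumption}

We first define the Laplacian of a complex metric on a complete oriented manifold $(N,g)$; compare \cite{AKM}. Let $d$ have its maximal domain in $L^2$, which by completeness is also its minimal one. Let $h$ be a measurable complex symmetric $2$-tensor with $\|h-g\|_\infty<\varepsilon_0$, where $\varepsilon_0$ is small and depends only on the dimension. The Hodge star $*_h$ and the \emph{bilinear} $L^2$ pairing $\langle\cdot,\cdot\rangle_h$ are given by formulae holomorphic in $h$.

For $\lambda\neq0$ with $|\arg\lambda|\le3\pi/4$, let $R_1(h,\lambda)\psi$ be the solution $u\in\Dom d$ of
\begin{equation}\label{LM}
 \lambda\langle u,\varphi\rangle_h+\langle du,d\varphi\rangle_h=\langle\psi,\varphi\rangle_h
 \qquad\text{for all }\varphi\in\Dom d .
\end{equation}
For $\varphi=\bar u$ the left side has modulus at least $c(|\lambda|\|u\|^2+\|du\|^2)$. Hence the Lax--Milgram lemma applies, and
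\[
 R(h,\lambda):=R_1(h,\lambda)+*_h^{-1}R_1(h,\lambda)*_h-\lambda^{-1}
\]
is holomorphic in $(h,\lambda)$, with norm at most $C/|\lambda|$.

For real $h$, the first two terms are the resolvents of $d_h^*d$ and $dd_h^*$. By the Hodge decomposition, $R(h,\lambda)$ is then the resolvent of the Hodge Laplacian of $h$. The resolvent identity, and the strong convergence $\lambda R(h,\lambda)\to1$ as $\lambda\to+\infty$, extend to complex $h$ by analytic continuation and Vitali's theorem along $\zeta\mapsto\re h+\zeta\im h$. Therefore $R(h,\lambda)=(\Delta_h+\lambda)^{-1}$ for a closed operator $\Delta_h$, and
\begin{equation}\label{sector}
 \|(\Delta_h-z)^{-1}\|\le C/|z|\qquad\text{for }z\ne0,\ |\arg z|\ge\pi/4 .
\end{equation}
We write $R(h):=R(h,1)$ and $\cP_h(z):=1-(1+z)R(h)$, so that
\[
 (\Delta_h-z)^{-1}=R(h)\,\cP_h(z)^{-1}.
\]

Call a smooth function $f:N_a\to[0,1]$ \emph{admissible} if $f=1$ outside a compact set and $|df|\,|X|\le1$. By Assumption~\ref{A1}.1, an admissible $f$ can be chosen to vanish on any given compact set: smooth a slowly increasing function of $\log(1+r)$. We set
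\begin{equation}\label{htheta}
 h_\theta(t,t):=g_{\theta f}\big(t+\theta\,df(t)X,\ t+\theta\,df(t)X\big).
\end{equation}
This family is holomorphic in $L^\infty$, and $\|h_\theta-g\|_\infty\le C|\theta|$ with $C$ independent of $f$. It equals $g_\theta$ outside a compact set, and everywhere if $f\equiv1$.

For small real $\theta$, the metric $h_\theta$ is the pull-back of $g$ by $m\mapsto\Phi_{\theta f(m)}(m)$. This map is a covering because $h_\theta$ is complete. It is homotopic to the identity, so it is a diffeomorphism.

From now on we fix $\vartheta\in(0,\pi/8)$ so small that $2\vartheta<\theta_1$ and that, for $|\theta|\le2\vartheta$, all the tensors $h_\theta$ and $g_\theta'$ are within $\varepsilon_0/2$ of the underlying real metrics. Let $\Delta_a$ be the Hodge Laplacian of $N_a$, and put $\Delta_a^\vartheta:=\Delta_{g_{i\vartheta}}$.

\subsection{The essential spectrum of the scaled operator}

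Define
\[
 \cC_a:=\bigcup_{b<a}\Big(\sigma(\Delta_b^\vartheta)+e^{-2i\vartheta}[0,\infty)\Big).
\]
By \eqref{sector}, this is a closed subset of the sector $|\arg z|\le\pi/4$. Its complement is connected, since any point of the complement can be moved out of the sector in the direction $-e^{-2i\vartheta}$ without meeting $\cC_a$.

\begin{Proposition}\label{HVZ}
Let $f$ be admissible and $h:=h_{i\vartheta}$. If $z\notin\cC_a$, then $\cP_h(z)$ is Fredholm, and there is $\chi\in C_c^\infty(N_a)$ such that
\begin{equation}\label{apriori}
 \|u\|\le C\big(\|\cP_h(z)u\|+\|\chi u\|\big),\qquad u\in L^2 .
\end{equation}
The resolvent $(\Delta_h-z)^{-1}$ is meromorphic on $\C\setminus\cC_a$, with polar parts of finite rank.
\end{Proposition}

\begin{proof}
On a model $E\times N_b$, the Fourier transform in $E$ turns $R(g'_\theta)$ into multiplication by $(\Delta_{g_\theta}+1+e^{-2\theta}|p|^2)^{-1}$. This is clear for real $\theta$, and follows for $\theta=i\vartheta$ by analyticity. If $z\notin\cC_a$, then $(\Delta_b^\vartheta+e^{-2i\vartheta}|p|^2-z)^{-1}$ is bounded uniformly in $p$, by continuity and \eqref{sector}. So $\cP_{g'_{i\vartheta}}(z)$ is invertible. Consequently there are $\varepsilon,C_0>0$ such that, on every model,
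\begin{equation}\label{inv}
 \|h'-g'_{i\vartheta}\|_\infty\le\varepsilon\quad\Longrightarrow\quad\|\cP_{h'}(z)^{-1}\|\le C_0 .
\end{equation}

Let $\varrho$ be large and let $\{m_j\}$ be a maximal $\varrho$-separated subset of $N_a$. By volume doubling, the balls $B(m_j,3\varrho)$ have overlap bounded independently of $\varrho$. Hence there are Lipschitz functions $\chi_j$, compactly supported in these balls, with
\[
 \sum\chi_j^2=1,\qquad\sum|d\chi_j|^2\le C\varrho^{-2}.
\]
By Assumption~\ref{A2}, there is $j_0$ such that for $j>j_0$ the ball $B(m_j,3\varrho)$ can be identified with a subset of a model $N^j$, on which $g$ and $h$ are $\varepsilon$-close to $g'_0$ and $g'_{i\vartheta}$. Let $h^j$ equal $h$ on this subset and $g'_{i\vartheta}$ elsewhere. For $j\le j_0$ put $(N^j,h^j):=(N_a,h)$.

Define $Vu:=(\chi_ju)_j\in\bigoplus L^2(N^j)$ and $W(\varphi_j)_j:=\sum\chi_j\varphi_j$. These operators are bounded uniformly in $\varrho$, they are mutually transposed for the bilinear pairings, and $WV=1$. If $u=R_1(h,1)\psi$, testing \eqref{LM} with $W(\varphi_j)_j$ gives
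\begin{multline*}
 \sum_j\Big(\langle\chi_ju,\varphi_j\rangle_{h^j}+\langle d(\chi_ju),d\varphi_j\rangle_{h^j}-\langle\chi_j\psi,\varphi_j\rangle_{h^j}\Big)\\
 =\sum_j\Big(\langle d\chi_j\wedge u,d\varphi_j\rangle_{h^j}-\langle du,d\chi_j\wedge\varphi_j\rangle_{h^j}\Big).
\end{multline*}
Thus $V$, and by transposition $W$, intertwine $R_1(h,1)$ and $\bigoplus R_1(h^j,1)$ up to an error of norm $O(1/\varrho)$. Since the Hodge star acts pointwise, the same holds for $R(h)$ and $\bigoplus R(h^j)$.

Let $Q$ be the direct sum of the identity operators for $j\le j_0$ and of the operators $\cP_{h^j}(z)^{-1}$ for $j>j_0$. By \eqref{inv}, both $WQV\,\cP_h(z)$ and $\cP_h(z)\,WQV$ have the form
\[
 1-(1+z)\sum_{j\le j_0}\chi_jR(h)\chi_j+O(1/\varrho).
\]
The operators $\chi_jR(h_\theta)\chi_j$ are compact for real $\theta$ by Rellich's theorem, and hence for $\theta=i\vartheta$ by analyticity. Taking $\varrho$ large proves the Fredholm property and \eqref{apriori}. The last claim follows from the analytic Fredholm theorem, since $\cP_h(-1)=1$.
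\end{proof}

\subsection{Consequences for the Laplacian}

\subsubsection{Thresholds and eigenvalues}

By Proposition~\ref{HVZ} with $f\equiv1$, the set $\cE_a:=\sigma(\Delta_a^\vartheta)\setminus\cC_a$ has no accumulation point outside $\cC_a$. Put
\[
 \cT_a:=\bigcup_{b<a}\sigma_{\rm p}(\Delta_b),\qquad\cT_{a,\vartheta}:=\bigcup_{b<a}\cE_b .
\]
Both sets are countable, and induction on $a$ gives $\cC_a=\cT_{a,\vartheta}+e^{-2i\vartheta}[0,\infty)$.

The pull-backs $U_s:=\Phi_s^*$, $s\in\R$, form a strongly continuous group on $L^2$. Let $U_s^{\rm t}$ be its transpose for $\langle\cdot,\cdot\rangle:=\langle\cdot,\cdot\rangle_g$. For $u\in L^2$, the vectors
\[
 u^\varepsilon:=(\pi\varepsilon)^{-1/2}\int_\R e^{-s^2/\varepsilon}U_su\,ds
\]
are entire for the group and tend to $u$ as $\varepsilon\to0$. So the entire vectors form a dense subspace, which each $U_\theta$, $\theta\in\C$, maps onto itself. The same is true of $U^{\rm t}$.

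\begin{Proposition}\label{real}
One has $\cC_a\cup\cE_a\subset\{\im z\le0\}$, $\cC_a\cap\R=\cT_a$ and $\cE_a\cap\R=\sigma_{\rm p}(\Delta_a)\setminus\cT_a$. The eigenvalues in the last set have finite multiplicity.
\end{Proposition}

\begin{proof}
Assume the proposition for all $b<a$. Then $\cC_a\subset\{\im z\le0\}$ and
\[
 \cC_a\cap\R=\bigcup_{b<a}\big(\sigma_{\rm p}(\Delta_b)\setminus\cT_b\big)=\cT_a .
\]
Let $\psi$ and $\varphi$ be entire for $U$ and $U^{\rm t}$, respectively. For $\re z<0$ and small real $\theta$,
\[
 \langle\varphi,(\Delta_a-z)^{-1}\psi\rangle=\langle U^{\rm t}_{-\theta}\varphi,(\Delta_{g_\theta}-z)^{-1}U_\theta\psi\rangle .
\]
We continue this identity first to $\theta=i\vartheta$ and then to $\im z>0$. There the left side is holomorphic and $O(1/\im z)$. By density, $(\Delta_a^\vartheta-z)^{-1}$ has no pole with $\im z>0$, and has at most a simple pole at any $\lambda\in\R\setminus\cT_a$. Let $\Pi^\vartheta$ be its Riesz projection at $\lambda$, and let $\Pi^0$ be the orthogonal projection onto $\ker(\Delta_a-\lambda)$. Multiplying by $\lambda-z$ and letting $z\to\lambda$ vertically, we get
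\begin{equation}\label{res}
 \langle\varphi,\Pi^0\psi\rangle=\langle U^{\rm t}_{-i\vartheta}\varphi,\Pi^\vartheta U_{i\vartheta}\psi\rangle .
\end{equation}
Hence $\Pi^0$ and $\Pi^\vartheta$ have the same finite rank.
\end{proof}

\subsubsection{Decay of the eigenforms}

\begin{Proposition}\label{decay}
If $u\in\ker(\Delta_a-\lambda)$ and $\lambda\notin\cT_a$, then $e^{cr}u\in L^2$ for some $c>0$.
\end{Proposition}

\begin{proof}
We may take $u$ real. Since $\Pi^0$ has finite rank, $u=\Pi^0\psi$ for an entire vector $\psi$. Put $u_+:=\Pi^\vartheta U_{i\vartheta}\psi$ and $\cP:=\cP_{g_{i\vartheta}}(\lambda)$. Then $\cP u_+=0$.

Let $r_n:=\min(r,n)$. Conjugation by $e^{\kappa r_n}$ replaces $d$ by $d\mp\kappa\,dr_n\wedge$ in the two arguments of \eqref{LM}. Therefore $\|e^{\kappa r_n}\cP e^{-\kappa r_n}-\cP\|\le C\kappa$ for small $\kappa>0$, uniformly in $n$. We apply \eqref{apriori} to $e^{\kappa r_n}u_+$, absorb this error, and let $n\to\infty$. This gives $e^{\kappa r}u_+\in L^2$.

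By \eqref{res}, $U_{i\vartheta}u^\varepsilon=(u_+)^\varepsilon$, and $U_{-i\vartheta}u^\varepsilon$ is its complex conjugate. Apply the three lines theorem to $e^{\zeta^2}U_\zeta(u^\varepsilon-u^{\varepsilon'})$. It shows that $U_\zeta u^\varepsilon$ converges locally uniformly on $|\im\zeta|\le\vartheta$ to a function $u(\zeta)$ which is holomorphic in the interior. Moreover $u(0)=u$ and $u(s+i\vartheta)=U_su_+$.

The subharmonic function $\log\|1_{\{r>\varrho\}}u(\zeta)\|$ is bounded above on the rectangle $|\re\zeta|\le1$, $|\im\zeta|\le\vartheta$, uniformly in $\varrho$. On the upper side it is at most $C-c\varrho$, because the maps $\Phi_s$, $|s|\le1$, are uniformly bi-Lipschitz. The two constants theorem yields $\|1_{\{r>\varrho\}}u\|\le Ce^{-c'\varrho}$.
\end{proof}

\subsubsection{The abstract theorem}

\begin{Theorem}\label{Thm.abs}
Under Assumptions~\ref{A1} and~\ref{A2}, the assertions {\rm(i)--(iv)} of Theorem~\ref{Thm} hold for every $\Delta_a$, with $\cT=\cT_a$ and $\cT_\vartheta=\cT_{a,\vartheta}$.
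\end{Theorem}

\begin{proof}
Choose an admissible $f$ which vanishes near the support of $\chi$. For small real $\theta$, the metric $h_\theta$ is the pull-back of $g$ by a diffeomorphism equal to the identity near that support. Hence
\[
 \chi(\Delta_a-z)^{-1}\chi=\chi(\Delta_{h_\theta}-z)^{-1}\chi,\qquad\re z<0 .
\]
This extends to $\theta=i\vartheta$, and (i) follows from Propositions~\ref{HVZ} and~\ref{real}. Assertions (iii) and (iv) follow from Propositions~\ref{real} and~\ref{decay}.

By (i) and Stone's formula, the spectral measure of a compactly supported form is absolutely continuous outside a countable set. Such forms are dense, which proves (ii).
\end{proof}

\section{Moduli spaces of Nahm's equations}\label{Sec.Nahm}

We now verify Assumptions~\ref{A1} and~\ref{A2}. In this section $(i,j,l)$ denotes a cyclic permutation of $(1,2,3)$, and $\alpha$ runs over $0,\dots,3$.

\subsection{Geometric preliminaries}

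\subsubsection{The moduli space}

Let $G$ be a compact connected group of unitary matrices, with an invariant inner product on its Lie algebra $\g$. For $\vec T=(T_1,T_2,T_3)\in\g^3$ put
\[
 F_i(T):=[T_j,T_l],\qquad\psi(T):=\langle T_1,[T_2,T_3]\rangle,
\]
so that $F$ is the gradient of $\psi$.

A triple $\varsigma$ with $F(\varsigma)=\varsigma$ defines a representation of $\mathfrak{su}(2)$ on $\g_\C$. The number $\nu(\varsigma)$ of its irreducible summands is at least $\rk G$. The triples for which equality holds are called \emph{principal}, and they form a single conjugacy class \cite{Ko}. We fix a principal triple $\rho$.

Let $I:=(0,2)$, $J:=[\frac12,\frac32]$, $\varpi(s):=\min(s,2-s)$ and $\cH(\g):=L^2(I,\g^4)$. Nahm data are the elements $T=(T_0,\vec T)$ of the affine space
\[
 \Big(0,\ -\frac{\rho}{s}-\frac{\rho}{s-2}\Big)+\cH(\g).
\]
The group $\cG(G):=\{\gamma\in H^1(I,G):\gamma(0)=\gamma(2)=1\}$ acts on them by $T_0\mapsto\gamma T_0\gamma^{-1}-\gamma'\gamma^{-1}$ and $T_i\mapsto\gamma T_i\gamma^{-1}$. Nahm's equations are
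\[
 \mu_i(T):=T_i'+[T_0,T_i]-F_i(T)=0 .
\]
By Hardy's inequality, $\mu$ is a continuous polynomial map into $H^{-1}(I,\g^3)$.

For $\eta\in H^1_0$ put
\[
 \nabla^T_0\eta:=\eta'+[T_0,\eta],\qquad\nabla_i^T\eta:=[T_i,\eta],\qquad
 \|\eta\|_T^2:=\sum_\alpha\|\nabla^T_\alpha\eta\|^2 .
\]
Let $\|\cdot\|_{T,*}$ be the dual norm. The operator $\Box_T:=-\sum(\nabla^T_\alpha)^2$ is an isometry from the first norm onto the second. Since $\big||\eta|'\big|\le|\nabla^T_0\eta|$, we have
\begin{equation}\label{sup}
 \|\eta\|_\infty\le C\|\eta\|_T
\end{equation}
with $C$ \emph{independent of $T$}. A bound of this kind is also behind Bielawski's curvature estimate \cite{B5}. With the same uniformity,
\begin{equation}\label{prod}
\begin{gathered}
 \|[a,\eta]\|\le C\|a\|\,\|\eta\|_T,\qquad\|[\eta,\tilde\eta]\|_T\le C\|\eta\|_T\|\tilde\eta\|_T,\\
 \|\nabla^T_\alpha a\|_{T,*}\le\|a\|,\qquad\|q\|_{T,*}\le C\|q\|_{L^1}.
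\end{gathered}
\end{equation}

Identify $\g^4$ with $\g\otimes\mathbb H$, and let $e_i$ denote left multiplication by the imaginary units. Put
\[
 D_T:=\nabla^T_0-\sum_ie_i\nabla^T_i:\ \cH(\g)\to H^{-1}(I,\g^4).
\]
The imaginary part of $D_Tt$ is $d\mu_T(t)$. The real part is $\sum\nabla^T_\alpha t_\alpha$, which vanishes exactly when $t$ is orthogonal to the gauge directions $\nabla^T\eta$. Multiplying out, we find
\begin{equation}\label{W}
 D_TD_T^*=\Box_T-\sum_ie_i\ad\mu_i(T).
\end{equation}
So, at a solution, the orthogonal projection onto $K_T:=\ker D_T$ is
\[
 P_T=1-D_T^*\Box_T^{-1}D_T .
\]

We use the following standard facts \cite{Do,B2,B5,BF}. The quotient
\[
 M(G):=\mu^{-1}(0)/\cG(G)
\]
is a connected complete hyperk\"ahler manifold of dimension $4\rk G$. Its tangent space at $[T]$ is $K_T$ with the $L^2$ metric. As usual, the use of Sobolev completions in place of analytic data does not change the quotient. By Nakajima's theorem \cite{Na}, $M(U(k))$ is isometric to $M_k$ when the inner product is a suitable multiple of the trace form.

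The component of $\vec T$ in the centre $\z(\g)$ is constant in $s$. This gives an isometric splitting
\begin{equation}\label{split}
 M(G)=\z(\g)^3\times N(G).
\end{equation}
The manifold $N(G)$ is complete, orientable and Ricci-flat, and $N(U(k))=N_k$.

We shall also apply gauge transformations with arbitrary end values, for instance to achieve $T_0=0$. They conjugate the residues, and all the constructions below commute with them.

\subsubsection{Estimates for the solutions}

\begin{Lemma}\label{alg}
Every $T\in\g^3$ lies within distance $C|F(T)|^{1/2}$ of a commuting triple, and $|\psi(T)|\le C|F(T)|^{3/2}$.
\end{Lemma}

\begin{proof}
We argue by induction on $\dim\g$. We may assume that $T$ has no central component, that $|T|^2>|F(T)|$ and that $|T_1|\ge|T|/2$. Choose a closed Weyl chamber containing $T_1$. Some simple root has modulus at least $c|T|$ on $T_1$. Let $\lv$ be the Levi subalgebra defined by the other simple roots.

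On $\lv^\perp$ the operator $\ad T_1$ is bounded below by $c|T|$. So the $\lv^\perp$-components of $T_2$ and $T_3$ are at most $C|F(T)|/|T|\le C|F(T)|^{1/2}$. Since $[\lv,\lv^\perp]\subset\lv^\perp$, the projection $\tilde T$ of $T$ to $\lv^3$ satisfies $|F(\tilde T)|\le C|F(T)|$. The induction hypothesis for $\lv$ proves the first claim.

Write $T=\tau+S$ with $F(\tau)=0$ and $|S|\le C|F(T)|^{1/2}$. Then
\[
 F(\tau+xS)=xF(T)+(x^2-x)F(S),
\]
and the second claim follows from $\psi(T)=\int_0^1\langle F(\tau+xS),S\rangle\,dx$.
\end{proof}

Interior bounds related to part (i) below are used in \cite{B4}. Part (ii) is Kronheimer's gradient flow argument \cite{Kr}.

\begin{Lemma}\label{ode}
Let $S$ solve Nahm's equations on $I$, with $S_0=0$ and with no boundary condition.
\begin{itemize}
\item[\rm(i)] $|F(S)|\le C\varpi^{-2}$, with $C$ independent of $S$.
\item[\rm(ii)] For $e\in\{0,2\}$ there is a triple $\varsigma_e=F(\varsigma_e)$ such that $\vec S+\varsigma_e/(s-e)$ and $((s-e)\vec S)'$ are $O(|s-e|^{-1/4})$ as $s\to e$.
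\item[\rm(iii)] The space $K_S$ of $L^2$ solutions of $D_St=0$ has dimension at least $2\nu(\varsigma_0)+2\nu(\varsigma_2)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) By rescaling the interval $(s-\varpi(s),s+\varpi(s))$, it suffices to treat $s=1$. Along the solution, $\psi'=|F|^2\ge c|\psi|^{4/3}$. Since $\psi$ does not blow up inside $I$, it is bounded on $J$ by a universal constant. Hence $\int_J|F|^2\le C$.

The vector $(0,F)=(0,\vec S')$ is annihilated by $D_S$, and $D_S^*D_S=\Box_S+2\sum e_i\ad F_i$ as differential expressions. Therefore $|F|''\ge-C|F|^2$. On $J$, the function $|F|$ thus differs from a convex function by a universally bounded one. A convex function is bounded at the midpoint by its mean, so $|F(1)|\le C$.

(ii) By the symmetry $\vec S(s)\mapsto-\vec S(2-s)$ we may take $e=0$. Put $x=\log s$ and $B=-s\vec S$. Then
\[
 \frac{dB}{dx}=B-F(B).
\]
This is a gradient flow, and $B$ is bounded as $x\to-\infty$ by (i).

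At a critical point, a summand of $\g_\C$ of spin $n\in\frac12\mathbb Z$ contributes the eigenvalues $n+1$, $0$ and $-n$ to the linearisation. They belong to the total spins $n+1$, $n$ and $n-1$, whenever these occur. The kernel is the tangent space of the conjugacy class. So the flow is Morse--Bott, and its positive eigenvalues are at least $1$. Hence $B=\varsigma_0+O(e^{3x/4})$ for a critical point $\varsigma_0$, and $dB/dx=O(e^{3x/4})$.

(iii) Near $s=0$ the equation reads $dt/dx=-\sum e_i[B_i,t]$. A summand of spin $n$ contributes to the limiting matrix the eigenvalue $n$ with multiplicity $2(2n+2)$, and the eigenvalue $-n-1$ with multiplicity $4n$. Exponential dichotomies persist under perturbations which tend to zero. Hence the solutions which are $O(s^{-1/4})$ form a space of dimension $2\dim\g+2\nu(\varsigma_0)$. The same holds at $s=2$. It remains to intersect these two subspaces of the space of all solutions, whose dimension is $4\dim\g$.
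\end{proof}

\subsection{The dilation}\label{Sec.dil}

Multiplying Nahm data by a constant changes the length of the interval on which they solve the equations. We compensate for this by stretching the interval away from its ends. Let $\phi_\theta$ be the flow on $[0,2]$ of the vector field $v(s):=\pi^{-1}\sin\pi s$, and put
\[
 \ell_\theta:=e^\theta\phi_{-\theta}'=\Big(\cos^2\frac{\pi s}2+e^{-2\theta}\sin^2\frac{\pi s}2\Big)^{-1}.
\]
This function is holomorphic for small $\theta$ and satisfies
\begin{equation}\label{ell}
 \ell_0=1,\qquad|\partial_\theta\ell_\theta|\le C\varpi^2,\qquad
 w:=\partial_\theta\ell_\theta|_{\theta=0}=1-v' .
\end{equation}
Consider the deformed equations and the bilinear form
\begin{gather*}
 \mu^\theta_i(T):=T_i'+[T_0,T_i]-\ell_\theta F_i(T),\\
 Q_\theta(t,\tilde t):=\int_I\Big(\ell_\theta^{-1}\langle t_0,\tilde t_0\rangle+\ell_\theta\sum_i\langle t_i,\tilde t_i\rangle\Big)\,ds .
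\end{gather*}
For real $\theta$, define
\[
 \Xi_\theta T:=\big(\phi_\theta'\;T_0\circ\phi_\theta,\ e^\theta\,\vec T\circ\phi_\theta\big).
\]
These maps form a group. They preserve the space of Nahm data, because $\phi_\theta'(0)=\phi_\theta'(2)=e^\theta$, and they map gauge orbits to gauge orbits. A change of variables shows that $\Xi_\theta$ maps the solutions of $\mu^{\theta+\theta'}=0$ onto those of $\mu^{\theta'}=0$, and that
\begin{equation}\label{scale}
 \Xi_\theta^*Q_{\theta'}=e^\theta Q_{\theta+\theta'} .
\end{equation}

Given a solution $T$ of $\mu=0$, let $T(\theta)$ be the curve starting at $T$ such that $\mu^\theta(T(\theta))=0$ and $\partial_\theta T(\theta)$ is $Q_\theta$-orthogonal to $\ker d\mu^\theta_{T(\theta)}$. We define
\begin{equation}\label{Phi}
 \Phi_\theta[T]:=[\Xi_\theta T(\theta)] .
\end{equation}
The reparametrisation $\Xi_\theta$ makes no sense for complex $\theta$. By \eqref{scale}, however, it is not needed to compute $\Phi_\theta^*g$.

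\begin{Proposition}\label{dil}
Formula \eqref{Phi}, for small real $\theta$, defines the flow of a smooth complete vector field $X$ on $M(G)$, and Assumption~\ref{A1} holds. In the splitting \eqref{split}, the flow is the product of multiplication by $e^\theta$ and a flow on $N(G)$.
\end{Proposition}

\begin{proof}
All constants in this proof are independent of the solution $T$.

\emph{Step 1: the curve $T(\theta)$.}
For $a\in\cH(\g_\C)$ and complex $\theta$, let $\mathsf D:=d\mu^\theta_{T+a}$. Let $\mathsf D^\dagger:H_0^1(I,\g_\C^3)\to\cH(\g_\C)$ be its transpose with respect to $Q_\theta$. By \eqref{prod},
\[
 \|(\mathsf D^\dagger-D_T^*)\zeta\|\le C(|\theta|+\|a\|)\,\|\zeta\|_T .
\]
In view of \eqref{W}, the operator $\mathsf D\mathsf D^\dagger$ is therefore a small perturbation of $\Box_T$ when $|\theta|,\|a\|<c$, and it can be inverted by a Neumann series. Next,
\[
 \partial_\theta\ell_\theta\,F(T+a)=\partial_\theta\ell_\theta\,\big(F(T)+dF_T(a)+F(a)\big)
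\]
is bounded in $\|\cdot\|_{T,*}$. For the first term this follows from Lemma~\ref{ode}(i) and \eqref{ell}, and for the other two from \eqref{prod}.

The equation for $T(\theta)=T+a(\theta)$ is
\begin{equation}\label{transport}
 \partial_\theta a=\mathsf D^\dagger(\mathsf D\mathsf D^\dagger)^{-1}\big(\partial_\theta\ell_\theta\,F(T+a)\big).
\end{equation}
We have shown that its right side is holomorphic and uniformly bounded for $|\theta|,\|a\|<c$. Picard iteration gives a solution for $|\theta|<\theta_1$ and $\|a(0)\|<c/2$. It is holomorphic in $(\theta,a(0))$ and satisfies $\|a(\theta)-a(0)\|\le C|\theta|$.

Let $t_\theta$ be the derivative of $a(\theta)$ with respect to $a(0)$, taken at $a(0)=0$ in the direction $t\in K_T$. Cauchy's estimate gives
\begin{equation}\label{ttheta}
 \|t_\theta-t\|\le C|\theta|\,\|t\| .
\end{equation}

For real $\theta$ the construction is gauge equivariant, so $\Phi_\theta$ is a smooth map of $M(G)$. By \eqref{scale}, $\theta'\mapsto\Xi_\theta T(\theta+\theta')$ is the curve associated with the solution $\Xi_\theta T(\theta)$. Hence $\Phi_{\theta'}\Phi_\theta=\Phi_{\theta+\theta'}$ for small $\theta$ and $\theta'$. Since $\theta_1$ is uniform, $\Phi$ extends to a one-parameter group.

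\emph{Step 2: the metric.}
Put $U:=T(\theta)$. By \eqref{scale} and the definition of the quotient metric, for real $\theta$ we have
\begin{equation}\label{gtheta}
 g_\theta(t,t)=e^\theta Q_\theta\big(t_\theta-\nabla^U\eta,\ t_\theta-\nabla^U\eta\big),
\end{equation}
where $\eta\in H_0^1$ is determined by
\begin{equation}\label{eta}
 Q_\theta\big(t_\theta-\nabla^U\eta,\ \nabla^U\tilde\eta\big)=0\qquad\text{for all }\tilde\eta\in H^1_0 .
\end{equation}
The operator acting on $\eta$ in \eqref{eta} is again $\Box_T+O(|\theta|)$, also for complex $\theta$. After decreasing $\theta_1$, a Neumann series gives a holomorphic solution. Since $t$ is orthogonal to $\nabla^T\tilde\eta$, estimate \eqref{ttheta} gives $\|\eta\|_T\le C|\theta|\,\|t\|$. Thus \eqref{gtheta} is holomorphic and $|g_\theta-g|\le C|\theta|$.

\emph{Step 3: the generator.}
Put
\begin{equation}\label{X}
 Y:=\big(0,\ \vec T+vF(T)\big),\qquad\xi:=\Box_T^{-1}\big(0,\ wF(T)\big),\qquad X:=Y+D_T^*\xi .
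\end{equation}
Lemma~\ref{ode} shows that $Y\in\cH(\g)$. Nahm's equations and the Jacobi identity give $D_TY=(0,(v'-1)F(T))$, so $X\in K_T$.

Choose a representative $T$ with $T_0$ smooth and compactly supported. The derivative of $\Xi_\theta T$ at $\theta=0$ is then $Y+\nabla^T(vT_0)$, and that of $T(\theta)$ is $D_T^*\xi$. The linear part of $\Xi_\theta$ is strongly continuous on $\cH(\g)$. Hence $X$ is the horizontal lift of the generator of $\Phi$.

The element $\xi$ depends smoothly on $T$. By the equations, so does $\vec T|_J\in W^{1,1}(J)$, and hence so does $X|_J\in L^2(J)$. Restriction to $J$ is injective on the fibres of the smooth finite rank bundle $\{K_T\}$, by uniqueness for ordinary differential equations. So $X$ is smooth.

For $t,\tilde t\in K_T$, the Levi-Civita derivative of $X$ is given by
\[
 \langle\partial_tX,\tilde t\rangle=\int_I\Big(\sum_i\langle t_i,\tilde t_i\rangle+v\,d^2\psi_T(t,\tilde t)+\langle\vec\xi,d^2\mu(t,\tilde t)\rangle\Big)\,ds .
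\]
This expression is symmetric in $t$ and $\tilde t$. It therefore equals $\frac12\partial_\theta g_\theta|_{\theta=0}(t,\tilde t)$, which is bounded by Step~2. Hence $|X|\le C(1+r)$.

Finally, the right side of \eqref{transport} has no central component and is unchanged by central translations of $\vec T$, while $\Xi_\theta$ multiplies such translations by $e^\theta$. This proves the last claim.
\end{proof}

\subsection{Cluster limits}\label{Sec.cl}

Fix a maximal torus of $G$. By a \emph{Levi subgroup} we mean the centraliser of one of its subtori. These groups are connected, have the same rank as $G$, and are finite in number. For $U(k)$ they are the groups $U(k_1)\times\dots\times U(k_p)$.

For monopoles, the decomposition into clusters is described in \cite[Prop.~3.8]{AH}, and the behaviour of the real metric in \cite{B1,B4,KS}. We need the convergence of the whole family $g_\theta$ along arbitrary sequences, so we give a direct proof.

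\subsubsection{Limits of Nahm data}

Let $m_n\in N(G)$ be represented by solutions $T^n$ with $T_0^n=0$. We pass to subsequences without further mention.

Let $\tau^n$ be a commuting triple nearest to $\vec T^n(1)$. By Lemmas~\ref{alg} and~\ref{ode}(i), $\vec T^n(1)-\tau^n$ is bounded. Minimality under conjugation gives $\sum[\tau_i^n,T_i^n(1)]=0$. After a constant gauge transformation, $\tau^n$ lies in the fixed Cartan subalgebra.

We may assume that, for each root $\beta$, the vector $\beta(\tau^n)\in\R^3$ is either bounded or tends to infinity. The roots of the first kind are the roots of a Levi subgroup $L$, with Lie algebra $\lv$. Changing $\tau^n$ by a bounded amount, we arrange that
\[
 \tau^n\in E:=\big(\z(\lv)\ominus\z(\g)\big)^3 .
\]
The sum $\sum[\tau_i^n,T_i^n(1)]$ then remains bounded. By Lemma~\ref{ode}(i), $S^n:=T^n-(0,\tau^n)$ converges locally uniformly on $I$ to some $S$.

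\begin{Lemma}
The limit $S$ takes values in $\lv$ and solves Nahm's equations.
\end{Lemma}

\begin{proof}
The quantities $[\tau^n_j,S^n_l]-[\tau^n_l,S^n_j]=F_i(T^n)-F_i(S^n)$ are locally bounded, uniformly in $n$. So is $\sum[\tau^n_i,S^n_i]$: it is bounded at $s=1$, and its derivative is $-\sum[S_i^n,F_i(T^n)]$ by the Jacobi identity. On the root space of $\beta$, these bounds control both the vector product and the scalar product of $\beta(\tau^n)$ with the corresponding component of $\vec S^n$. So this component tends to zero unless $\beta$ is a root of $L$.

Since $[\tau_i^n,\g]\subset\lv^\perp$, the projection of the equations to $\lv$ does not contain $\tau^n$, and it passes to the limit.
\end{proof}

Let $U_n=T^n+a_n$ and $U=S+a$, where $a_n\to a$ in $\cH(\g)$ and $a\in\cH(\lv)$. We use two notions of convergence.
\begin{itemize}
\item Elements $\eta_n\in H_0^1(I,\g)$ \emph{converge} to $\eta\in H^1_0(I,\lv)$ if $\eta_n\to\eta$ uniformly and $\nabla^{U_n}\eta_n\to\nabla^U\eta$ in $L^2$.
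\item Functionals $A_n=\langle p_n,\nabla^{U_n}\cdot\rangle+\langle q_n,\cdot\rangle$ \emph{converge} to $A=\langle p,\nabla^U\cdot\rangle+\langle q,\cdot\rangle$ if $p_n\to p$ in $L^2$, $q_n\to q$ weakly in $L^1$, and $p,q$ take values in $\lv$.
\end{itemize}

\begin{Lemma}\label{conv}
If $A_n$ converges to $A$, then $\Box_{U_n}^{-1}A_n$ converges to $\Box_U^{-1}A$, where the last inverse is taken on $H^1_0(I,\lv)$.
\end{Lemma}

\begin{proof}
Put $\eta_n:=\Box_{U_n}^{-1}A_n$. The norms $\|\eta_n\|_{U_n}$ are bounded by \eqref{prod}. So $\eta_n$ is bounded in $H_0^1$, and any subsequence has a further subsequence converging weakly and uniformly to some $\eta$. Since $[\tau_i^n,\eta_n]$ is bounded in $L^2_{\rm loc}$, the limit $\eta$ takes values in $\lv$.

The $\lv$-component of $\nabla^{U_n}\eta_n$ does not contain $\tau^n$, and it converges weakly to $\nabla^U\eta$. For $\tilde\eta\in C_c^\infty(I,\lv)$ we have $\nabla^{U_n}\tilde\eta\to\nabla^U\tilde\eta$ in $L^2$. Hence $\Box_U\eta=A$. Finally,
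\[
 \|\nabla^{U_n}\eta_n\|^2=A_n(\eta_n)\to A(\eta)=\|\nabla^U\eta\|^2,
\]
which gives the strong convergence of $\nabla^{U_n}\eta_n$.
\end{proof}

\begin{Lemma}\label{princ}
The residues of $S$ are principal in $\lv$. If $L=G$, then $m_n$ has a convergent subsequence.
\end{Lemma}

\begin{proof}
Let $K_S\subset\cH(\lv)$ be as in Lemma~\ref{ode}, applied to $\lv$. For $t\in K_S$ the functionals $D_{T^n}t$ converge to zero, so $P_{T^n}t\to t$ by Lemma~\ref{conv}. Therefore
\[
 2\nu(\varsigma_0)+2\nu(\varsigma_2)\le\dim K_S\le\dim K_{T^n}=4\rk L .
\]
Thus both residues are principal and the dimensions are equal. It follows that $P_{T^n}$ converges in norm to the projection onto $K_S$.

Let $L=G$, so that $\tau^n=0$. Restriction to $J$ is injective on $K_S$. Hence $\|t\|\le C\|t\|_{L^2(J)}$ for $t\in K_{T^n}$ and large $n$. By \eqref{X}, the vectors $X(T^n)$ are bounded in $L^2(J)$. They are therefore bounded in $\cH(\g)$, and by the convergence of $P_{T^n}$ a subsequence converges.

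The functions $wF(T^n)=w(\vec S^n)'$ are uniformly bounded and converge weakly. So $D_{T^n}^*\xi(T^n)$ converges by Lemma~\ref{conv}, and consequently $Y(T^n)$ converges in $\cH(\g)$.

With $u:=\tan(\pi s/2)$ we have $(u\vec T^n)'=u'\,\vec Y(T^n)$. Hence $u\vec T^n$ converges in $H^1$ near both ends of $I$. Now $m_n=[\gamma_n\cdot T^n]$ for gauge transformations $\gamma_n$ of which only the end values matter. Since $G$ is compact, we may take $\gamma_n$ convergent in $H^1$. By Hardy's inequality, $\gamma_n\cdot T^n$ then converges in the space of Nahm data.
\end{proof}

By Lemmas~\ref{ode}(ii) and~\ref{princ}, we may identify $M(L)$ with the set of solutions in $S+\cH(\lv)$ modulo $\cG(L)$.

\begin{Lemma}\label{convg}
Suppose that $U_n$ and $U$ are solutions and that $t_n\to t$ in $\cH(\g)$, with $t\in\cH(\lv)$. Then $P_{U_n}t_n\to P_Ut$ and, for $|\theta|<\theta_1$,
\[
 g_\theta(P_{U_n}t_n,P_{U_n}t_n)\to g_\theta(P_Ut,P_Ut),
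\]
where the limits are computed on $M(L)$.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{conv} and the formula for $P_T$.

For the second, consider the Neumann series in \eqref{transport} and \eqref{eta}, based at $U_n$. Each term is obtained by finitely many operations of the following kinds: applying $\Box_{U_n}^{-1}$ or $\nabla^{U_n}_\alpha$, multiplying by a bounded function of $s$, and taking a bracket $L^2\times L^\infty\to L^2$ or $L^2\times L^2\to L^1$. By Lemma~\ref{conv}, each operation preserves convergence to an $\lv_\C$-valued limit.

The source term of \eqref{transport} converges as well. Indeed, if $b_n\to b\in\cH(\lv_\C)$, then
\[
 F(T^n+b_n)=(\vec S^n)'+dF_{T^n}(b_n)+F(b_n).
\]
After multiplication by $\partial_\theta\ell_\theta$, the first term is uniformly bounded and weakly convergent, and the other two are convergent functionals.

The Neumann series and the Picard iteration converge at rates independent of $n$. Hence the solutions of \eqref{transport} converge whenever their initial values converge to an element of $\cH(\lv_\C)$. Cauchy's formula gives the convergence of $t_\theta$, and the claim follows from \eqref{gtheta} and \eqref{eta}.
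\end{proof}

\subsubsection{The embeddings}

\begin{Proposition}\label{emb}
Let $\Omega\subset M(L)$ be a relatively compact open set containing $[S]$. For large $n$ there are embeddings $\Psi_n:\Omega\to M(G)$ such that $\operatorname{dist}(\Psi_n[S],m_n)\to0$ and $\Psi_n^*g_\theta\to g_\theta$ uniformly for each $|\theta|<\theta_1$. They preserve the component in $\z(\g)^3$.
\end{Proposition}

\begin{proof}
\emph{Step 1: correction of approximate solutions.}
If $\|\mu(U)\|_{U,*}$ is small, we solve $\mu(U+D_U^*\zeta)=0$ for a small $\zeta\in H^1_0(I,\g^3)$. By \eqref{W} and \eqref{prod}, this equation has the form
\[
 \Box_U\zeta=-\mu(U)+O\big(\|\mu(U)\|_{U,*}\|\zeta\|_U+\|\zeta\|_U^2\big),
\]
with a remainder which is polynomial in $\zeta$. The contraction principle gives a unique small solution, and $\|\zeta\|_U\le C\|\mu(U)\|_{U,*}$. Put $\Pi(U):=U+D_U^*\zeta$.

The map $\Pi$ is gauge equivariant and fixes solutions. By \eqref{prod}, the same iteration defines a bounded holomorphic extension of $\Pi-U$ to a ball of uniform radius about $U$ in $U+\cH(\g_\C)$. Hence the first and second derivatives of $\Pi$ are uniformly bounded.

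\emph{Step 2: definition of $\Psi_n$.}
Let $\tilde T^n$ equal $(0,\tau^n)+S$ on $J$ and $T^n$ outside $J$. Then $\|\tilde T^n-T^n\|\to0$.

Each $y\in M(L)$ has a representative $S+a(y)$ whose zeroth component vanishes outside $J$, and locally $a(y)$ can be chosen smooth in $y$. Two such representatives differ by an element of $\cG(L)$ equal to $1$ outside $J$. Since $L$ fixes $\tau^n$, the map $S+a\mapsto\tilde T^n+a$ is equivariant for these elements. Therefore
\[
 \Psi_n(y):=\big[\Pi(\tilde T^n+a(y))\big]
\]
does not depend on the representative.

To see that it is defined, let $y_n\to y$ and put $b_n:=\tilde T^n-T^n+a(y_n)$. The functionals
\[
 \mu(T^n+b_n)=d\mu_{T^n}(b_n)+\tfrac12d^2\mu(b_n,b_n)
\]
converge to $\mu(S+a(y))=0$. By Lemma~\ref{conv}, their dual norms tend to zero. So $\Psi_n$ is defined near $\overline\Omega$ for large $n$, and in each chart
\[
 \Pi(\tilde T^n+a(y))=T^n+a_n(y),\qquad a_n\to a\ \text{ locally uniformly}.
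\]
The second derivatives of $a_n$ are bounded, so the convergence holds in $C^1$. Lemma~\ref{convg} now gives $\Psi_n^*g_\theta\to g_\theta$ uniformly. In particular, $\Psi_n$ is a local diffeomorphism.

The image under $\Pi$ of the segment from $T^n$ to $\tilde T^n$ joins $m_n$ to $\Psi_n[S]$, and its length tends to zero. The correction $\zeta$ has no component in $\z(\g)$, so the component in $\z(\g)^3$ is preserved.

\emph{Step 3: injectivity.}
Suppose that $\Psi_n(y_n)=\Psi_n(\hat y_n)$, with $y_n\ne\hat y_n$, $y_n\to y$ and $\hat y_n\to\hat y$. Put $U_n:=T^n+a_n(y_n)$ and $\hat U_n:=T^n+a_n(\hat y_n)$. There are $\gamma_n\in\cG(G)$ with $\gamma_n\cdot U_n=\hat U_n$. As an identity between matrices, this reads
\begin{equation}\label{gauge}
 \nabla^{U_n}\gamma_n=(U_n-\hat U_n)\gamma_n .
\end{equation}
So $\gamma_n$ is bounded in $H^1$, and it converges weakly and uniformly to some $\gamma$.

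The differences $\delta_n:=\Ad(\gamma_n)\tau^n-\tau^n$ are bounded in $L^2_{\rm loc}$. For $x\in\lv$, so is
\[
 [\tau^n_i,\Ad(\gamma_n)x]=-[\delta_{n,i},\Ad(\gamma_n)x].
\]
Hence $\gamma$ normalises $\lv$. Since $\gamma(0)=1$ and $L$ is the identity component of the normaliser, $\gamma\in\cG(L)$.

Write $\gamma_n=\exp(p_n)\,l_n$, where $l_n$ takes values in $L$, and $p_n$ takes values in $\lv^\perp$ and tends to zero uniformly. Then $\delta_n=(1+O(|p_n|))[p_n,\tau^n]$, and $[p_n,\tau^n]$ is orthogonal to $\lv$. So the $\lv$-component of $\delta_n$ tends to zero in $L^2_{\rm loc}$. Projecting $\gamma_n\cdot U_n=\hat U_n$ to $\lv$ and passing to the limit, we obtain $\gamma\cdot(S+a(y))=S+a(\hat y)$. Thus $y=\hat y$.

We may now work in one chart, in which $\epsilon_n:=|\hat y_n-y_n|\to0$ and $\|\hat U_n-U_n\|\le C\epsilon_n$. By \eqref{gauge} and the matrix version of \eqref{sup}, $\|\gamma_n-1\|_\infty\le C\epsilon_n$. Hence
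\[
 \hat U_n-U_n=-\nabla^{U_n}(\gamma_n-1)+O(\epsilon_n^2).
\]
The orthogonal projection from matrices to $\g$ commutes with $\nabla^{U_n}$, and $P_{U_n}$ annihilates gauge directions. So $P_{U_n}(\hat U_n-U_n)=O(\epsilon_n^2)$.

On the other hand, by the $C^1$ convergence of $a_n$ and Lemma~\ref{convg}, a subsequence of $\epsilon_n^{-1}P_{U_n}(\hat U_n-U_n)$ converges to the horizontal lift of a non-zero tangent vector at $y$. This is a contradiction.
\end{proof}

\subsection{Results}

Consider the family $\{N(L)\}$, indexed by the Levi subgroups of $G$ and ordered by inclusion. It satisfies Assumption~\ref{A1} by Proposition~\ref{dil}, and we take $\theta_1$ small enough for all its members.

Let $m_n$ leave every compact subset of $N(G)$. By Lemma~\ref{princ}, the associated Levi subgroup $L$ is proper, so $E\ne0$. The points of $M(L)$ with vanishing component in $\z(\g)^3$ form the manifold $E\times N(L)$. By Proposition~\ref{dil}, its family of metrics is $e^{2\theta}g_E\oplus g_\theta$.

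Restrict the maps $\Psi_n$ of Proposition~\ref{emb} to the ball of radius $2\varrho$ about $[S]$ in $E\times N(L)$. They are embeddings into $N(G)$ whose bi-Lipschitz constants tend to $1$, and $\operatorname{dist}(\Psi_n[S],m_n)\to0$. So their images contain $B(m_n,\varrho)$ for large $n$. The same argument applies with any Levi subgroup in place of $G$. This is Assumption~\ref{A2}, and Theorem~\ref{Thm.abs} gives the following.

\begin{Theorem}\label{Thm.G}
Let $G$ be a compact connected Lie group. Let $\cT$ be the set of all eigenvalues of the Hodge Laplacians of the manifolds $N(L)$, where $L$ runs over the proper Levi subgroups of $G$. Then the assertions {\rm(i)--(iv)} of Theorem~\ref{Thm} hold for the Hodge Laplacian of $N(G)$.
\end{Theorem}

For $G=U(k)$ we have $N(L)=N_{k_1}\times\dots\times N_{k_p}$, and the eigenvalues of a Riemannian product are the sums of eigenvalues of its factors. This proves Theorem~\ref{Thm}.

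\begin{Remark}
The points of $\cT_\vartheta$ are discrete eigenvalues of the scaled Laplacians of the subsystems, as in the Balslev--Combes theorem. We have not determined the largest admissible angle $\vartheta$, and we make no assertion about the behaviour of the resolvent at the thresholds themselves.
\end{Remark}

\end{document}
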